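\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,latexsym}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}[1][Proof:]
      {\medskip\noindent{\bf #1}\hspace{1mm}}
      {\hfill$\Box$\medskip}
\DeclareMathOperator{\ext}{ext}

\title{Hahn--Jackson digraphs of optimal order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By the Gallai--Milgram theorem, $k$ directed paths suffice to cover a digraph with stability number $k$. Confirming a conjecture of Hahn and Jackson, Fox and Sudakov found for every $k$ a digraph whose stability number is $k$ and remains $k$ after the deletion of any $k-1$ directed paths. Their digraph has $2^{\Theta(k^2)}$ vertices. We prove that the smallest such digraph has $\Theta(k^2)$ vertices. More generally, if $r$ paths may be deleted, the minimum order is $\Theta(k^2/(k-r))$, uniformly for all $0\le r<k$.
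\end{abstract}

\section{Introduction}

Gallai and Milgram \cite{GaMi} proved that every digraph $D$ can be covered by $\alpha(D)$ disjoint directed paths, where the stability number $\alpha(D)$ is the largest size of a set of pairwise nonadjacent vertices. For partial orders this is Dilworth's theorem \cite{Di}. Hahn and Jackson \cite{HaJa} conjectured that with one path fewer it may be impossible even to lower the stability number, whatever its value $k$. They gave examples for $k\le 3$. Bondy, Buchwalder and Mercier \cite{BoBuMe} obtained examples for $k=2^a3^b$ by taking lexicographic products, and Fox and Sudakov \cite{FoSu} settled the conjecture for all $k$.

How large must such a digraph be? For $0\le r<k$, let $f(k,r)$ be the least order of a digraph whose stability number is $k$ and remains $k$ when the vertices of any $r$ directed paths, not necessarily disjoint, are deleted. The proof in \cite{FoSu} gives $f(k,k-1)\le 2^{O(k^2)}$. It starts from a $K_{k+1}$-free graph in which every large set contains a $K_k$, so later work on such graphs, for instance that of Morris, Sahasrabudhe and Verstra\"ete \cite[Theorem 3.1]{MoSaVe}, makes the bound polynomial. However, this method cannot go below order $k^3$, as we explain in the final remark. Products of examples for $k=2$ and $k=3$ have at least $6^a15^b\ge k^{2.46}$ vertices, by the lower bound below. We determine $f(k,r)$ up to an absolute constant factor for all $k$ and $r$.

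\begin{theorem}\label{main}
There is a constant $C$ such that, for all integers $0\le r<k$,
$$\frac{k(k+r)}{k-r}\ \le\ f(k,r)\ \le\ \frac{Ck^2}{k-r},$$
and the upper bound is witnessed by an acyclic digraph. In particular, $k(2k-1)\le f(k,k-1)\le Ck^2$.
\end{theorem}

The construction has two ingredients. One is a graph $F$ whose stability number $k$ survives the deletion of fewer than $\varepsilon k$ vertices. We obtain it by adapting the recent counterexample to the Bollob\'as--Erd\H{o}s--Tuza conjecture in the preprint of Xu \cite{Xu}, from which we quote three lemmas. The other ingredient, which is the main new one, is a way to place copies of the vertices of $F$ along the arcs of a flow network. The stability number stays equal to $k$, and no $r$ paths can remove all copies of many vertices. We treat the networks first, then the graph $F$, and then prove the theorem. Logarithms are natural, and $[n]=\{1,\ldots,n\}$.

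\section{Networks}

A {\em $k$-network} is an acyclic directed multigraph, with a source and a sink, whose arcs can be partitioned into $k$ directed paths from the source to the sink. Such a partition is a {\em wiring}, and its paths are {\em wires}. We call the vertices of a network {\em nodes}. Two arcs are {\em comparable} if some directed path contains both; in particular, an arc is comparable with itself. The first lemma will control the stability number.

\begin{lemma}\label{wiring}
Let $\mathcal W_1,\ldots,\mathcal W_R$ be wirings of a $k$-network and let $E_1,\ldots,E_R$ be sets of arcs. Suppose that $E_j$ has at most one arc on each wire of $\mathcal W_j$, and that no arc of $E_j$ is comparable with an arc of $E_{j'}$ when $j\ne j'$. Then $\sum_j|E_j|\le k$.
\end{lemma}

\begin{proof}
The sets $E_j$ are disjoint, and we may assume that their union $E$ is nonempty. Let $A$ consist of the heads of the arcs in $E$ and all nodes reachable from them. Then $A$ contains the sink but not the source, and no arc leaves $A$. Hence every wire enters $A$ exactly once, and exactly $k$ arcs enter $A$. For $e\in E_j$, let $\phi(e)$ be the arc by which the wire of $\mathcal W_j$ through $e$ enters $A$. This arc is $e$ or precedes $e$ on that wire. It suffices to show that $\phi$ is injective.

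It is injective on each $E_j$, since the wires of $\mathcal W_j$ are arc-disjoint. Suppose that $\phi(e)=\phi(e')$ with $e\in E_j$, $e'\in E_{j'}$ and $j\ne j'$. As $e$ and $e'$ are incomparable, this arc is neither of them, so from its head $v$ we can reach the tails of both. Since $v\in A$, we can reach $v$ from the head of some $e''\in E$. Then $e''$ is comparable with both $e$ and $e'$, so it lies in both $E_j$ and $E_{j'}$, a contradiction.
\end{proof}

Next we find a short network in which the arcs missed by $k-h$ paths must meet many wires, in one of a small number of patterns.

\begin{lemma}\label{network}
There is a constant $C_0$ such that for all integers $1\le h\le k$ there are an integer $1\le s\le k$, a $k$-network $N$ with a red wiring and a blue wiring, and a family $\mathcal F$ of sets, each consisting of $s$ wires of one color, with the following properties.\\
(a) $N$ has at most $7ks/h$ arcs, and $|\mathcal F|\le C_0^s$.\\
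(b) For any $k-h$ directed paths in $N$, there is a member of $\mathcal F$ in which every wire has an arc lying on none of these paths.
\end{lemma}

\begin{proof}
Let $c>0$ be a small constant. If $h>ck$, take $k$ parallel arcs, $s=h$, and all sets of $h$ red wires. There are at most $2^k\le 2^{s/c}$ such sets. So suppose that $h\le ck$, and put
$$m=\lceil\log(ek/h)\rceil,\qquad s=hm,\qquad \ell=7m.$$
If $c$ is small enough, then $500\ell^3s\le k$.

Let $\tau_1,\ldots,\tau_{\ell-1}$ be independent and uniformly random among the involutions of $[k]$ with at most one fixed point. The network has the $k\ell=7ks/h$ arcs $(i,x)$, where $i\in[\ell]$ and $x\in[k]$. The arcs $(1,x)$ leave the source and the arcs $(\ell,x)$ enter the sink. For each $i<\ell$ and each orbit $O$ of $\tau_i$, there is a node entered by the arcs $(i,x)$ and left by the arcs $(i+1,x)$ with $x\in O$. A red wire continues from $(i,x)$ to $(i+1,x)$, and a blue wire continues from $(i,x)$ to $(i+1,\tau_i(x))$.

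We claim that, with positive probability, every set of $7s$ arcs meets more than $s$ wires of some color. Fix $s$-sets $X,X_1\subseteq[k]$ and put $X_{i+1}=\tau_i(X_i)$. The number of arcs whose red wire starts in $X$ and whose blue wire starts in $X_1$ is $\sum_i|X\cap X_i|$. We need this sum to be less than $7s$ for all $X$ and $X_1$.

Reveal the involutions in order. For $\tau_i$, first reveal the values $\tau_i(x)$ with $x\in X$ one at a time, skipping those already known, and call such a step a success if $\tau_i(x)\in X\cup X_i$. Every element of $X\cap X_{i+1}$ lies in an orbit revealed by a success, so $|X\cap X_{i+1}|$ is at most twice the number of successes for $\tau_i$. There are at most $\ell s$ steps in all. Given the past, each value is uniform on a set of size at least $k-2s$, so each step succeeds with probability at most $4s/k$. The probability that some pair $X,X_1$ has at least $3s$ successes is therefore at most
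$$\binom ks^2\binom{\ell s}{3s}\Big(\frac{4s}{k}\Big)^{3s}\le\Big(\frac{ek}{s}\Big)^{2s}\Big(\frac{4\ell s}{k}\Big)^{3s}=\Big(\frac{64e^2\ell^3s}{k}\Big)^s<1.$$
As $|X\cap X_1|\le s$, the claim follows. Fix a network with this property.

Now take $k-h$ directed paths, and extend them to run from the source to the sink. Give each arc the value $1$ minus the number of these paths that contain it. This is an integer flow of value $h$. Reversing the arcs of negative value and decomposing the flow, we obtain $h$ {\em routes} from the source to the sink, none of which repeats a node. A route may traverse arcs of $N$ in either direction. An arc traversed forwards has value $1$, so it lies on only one route and on none of the given paths.

Every route has at least $\ell$ forward arcs. Cut it off after the $\ell$th one. What remains has at most $2\ell$ arcs, since a walk from the source never makes more backward steps than forward steps. Its internal nodes have degree at most $4$, so given its first arc there are at most $3^{2\ell}$ possibilities for it. The first arcs of the $h$ routes are distinct. Hence the $h\ell=7s$ forward arcs of the shortened routes form one of at most
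$$\binom kh9^{h\ell}\le(9^7e)^s$$
sets. For each of these sets choose $s$ wires of one color that meet it. These choices form $\mathcal F$.
\end{proof}

\section{Graphs with robust stability number}

The second ingredient is the following.

\begin{lemma}\label{robust}
There are constants $L$ and $0<\varepsilon<1$ such that for every positive integer $k$ there is an $L$-colorable graph $F$ with $\alpha(F-Z)=\alpha(F)=k$ for every set $Z$ of fewer than $\varepsilon k$ vertices.
\end{lemma}

Without the bound on the chromatic number, and for some arbitrarily large $k$, this is the theorem of \cite{Xu}, where the underlying construction is credited to Gao and Shangguan. We need both refinements, so we give a proof. It follows that of \cite{Xu} closely, treating random deletions first and arbitrary deletions afterwards. The main changes are that we use pieces of three sizes in order to reach a prescribed $k$, and that we keep inequality (\ref{tight}) below through the second stage in order to reduce the chromatic number at the end.

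We first state the three lemmas that we quote. The elements of $[n]$ are called {\em positions}. The first lemma adapts a construction of Fischer et al.\ \cite{Fi}.

\begin{lemma}[{\cite[Lemma 2.1]{Xu}}]\label{partitions}
Fix $q\ge2$. For large $m$ there are an integer $n$ with $2^{m+1}\le n\le m^{O_q(m)}$, partitions $P_1,\ldots,P_{2^m}$ of $[n]$ into $q$-sets, and maps $c_i:[n]\to\mathbb Z_{2q}$ such that, for $i\neq j$, the maps $c_i$ and $c_j$ agree on at most one position of each part of $P_j$.
\end{lemma}

A {\em guard} is a position that has been given a color in $[q^5]$ and a list of other positions. A {\em watch} on $S\subseteq[n]$ is an injective map assigning to each pair $(x,c)\in S\times[q^5]$ a guard outside $S$ which has color $c$ and has $x$ on its list. The guards in its image are {\em on duty}, and each of them {\em forbids} its color at every position on its list. We always write $\lambda=q^{-1000}$.

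\begin{lemma}[{\cite[Lemma 2.4]{Xu}}]\label{guards}
Let $q$ be sufficiently large and $n\ge q^{2000}$. Given at most $n$ partitions of $[n]$ into parts of size at most $q$, one can choose $g$ guards, where $n/q^5\le g\le 2n/q^5$, and their colors and lists, so that the following holds for each partition. Every union of parts of total size at most $\lambda n/4$ lies in a union of parts $S$, with $|S|\le\lambda n$, on which there is a watch forbidding fewer than $q^2$ colors at each position outside $S$.
\end{lemma}

The third lemma is a consequence of Dinur's assignment tester \cite{Din}. When the vertex set of a graph is partitioned into cliques, we call these cliques {\em slots}. We allow empty slots.

\begin{lemma}[{\cite[Lemma 2.3]{Xu}}]\label{labels}
Fix a finite alphabet and $0<\eta\le1$. Consider a nonempty set of binary strings of length $\rho$, called plans, each of which prescribes a label from the alphabet at each of finitely many positions. Suppose that membership in this set, and each label, can be computed by circuits of size $O(\rho)$. If $b\ge\rho^5$, then there is a graph with $b$ slots of bounded size at each position, and a label on each vertex, with the following properties.\\
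(a) For every plan, some stable set has a vertex in every slot and carries the prescribed labels.\\
(b) Vertices with different labels at the same position are adjacent.\\
(c) For every stable set $I$, there is one plan that prescribes the labels of $I$ at all positions where $I$ has at least $\eta b$ vertices.
\end{lemma}

We call this the {\em label graph}. The positions in (c) are {\em strong} for $I$, and its other positions are {\em weak}. Our plans will be tables of size polynomial in $n$, checked by comparing and counting entries. After padding we may thus take $\rho=n^{O(1)}$, and Lemma \ref{labels} applies whenever $b\ge n^{\kappa}$, for some absolute constant $\kappa\ge1$.

For a stable set $I$ in a graph $H$, let $\ext(I)$ be the set of vertices $v\notin I$ such that $I\cup\{v\}$ is stable. Call $H$ {\em $d$-tight} if
\begin{equation}\label{tight}
|\ext(I)|\le d\,(\alpha(H)-|I|)\qquad\mbox{for every stable set }I.
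\end{equation}
Taking $I=\emptyset$ shows that such a graph has at most $d\alpha(H)$ vertices. To verify (\ref{tight}), we fix $0<\eta<1$ and let a slot {\em score} $1$ if it meets $I$, $\eta$ if it meets $\ext(I)$, and $0$ otherwise. No slot meets both sets, and a slot with positive score contains a vertex with no neighbor in $I$. If the total score never exceeds $\alpha(H)$ and the slots have size at most $B$, then $H$ is $(B/\eta)$-tight.

Put $z(k)=ke^{-\sqrt{\log k}}$. This function is increasing for $k\ge2$.

\begin{lemma}\label{random}
There is an integer $d$ such that for every large $k$ there is a graph $H_k$ with the following properties.\\
(a) $\alpha(H_k)=k$, and $H_k$ is $d$-tight.\\
(b) Deleting each vertex independently with probability $1/d$ lowers the stability number with probability at most $e^{-z(k)}$.
\end{lemma}

\begin{proof}
Let $\eta=1/100$, and let $A$ bound the slot size in Lemma \ref{labels} for this $\eta$ and an alphabet of size $8$. Let $k_0$ be a large integer and $u=3k_0$. For $k\ge\sqrt{k_0}$ we construct by induction a graph $H_k$ with a partition into slots, some of them {\em marked}, such that:
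\begin{itemize}
\item[(i)] $\alpha(H_k)=k$, and every stable set has total score at most $k$;
\item[(ii)] there are at most $(2-1/\log k)k$ slots, and at most $(1/100-1/\log k)k$ are marked;
\item[(iii)] each slot is split into $u$ {\em groups} of size at most $A$, which are single vertices if the slot is unmarked;
\item[(iv)] deleting each group independently with probability $1/4+1/\log k$ lowers the stability number with probability at most $e^{-z(k)}$.
\end{itemize}
This gives the lemma with $d=100uA$, since deleting vertices with probability $1/d$ touches the groups independently, each with probability at most $1/4$. For $k\le k_0$, take $k$ disjoint cliques of size $u$ as unmarked slots. The probability in (iv) is then at most $k2^{-u}\le e^{-k}$.

Let $k>k_0$. Put $\gamma=1/(4\kappa)$, $n=\lfloor k^\gamma\rfloor$ and $q=\lfloor\log k\rfloor$. Apply Lemma \ref{guards} to the partition of $[n]$ into singletons, and set
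$$a=\lfloor k/(n+g)\rfloor,\qquad a'=2a+k-(n+g)a.$$
Since $k_0$ is large, we have $a\ge\sqrt k\ge n^\kappa$, $2a\le a'\le3a\le k^{1-\gamma/2}$, and
\begin{equation}\label{gap}
\frac1{\log(3a)}-\frac1{\log k}\ge\frac{\gamma}{2\log k}\ge q^{-3}\ge32q^{-5}.
\end{equation}
At each guard place copies of $H_{2a}$, $H_{3a}$ and $H_{a'}$, with all edges between different copies. At every other position place one copy of $H_a$. The {\em weight} of a copy is its stability number.

A plan consists of a set $S\subseteq[n]$, a watch on $S$, and a choice of one copy at each position outside $S$. We require that exactly one guard chooses its third copy, and that the number of guards choosing their second copy equals $|S|$ plus the number of guards in $S$. The chosen copies then have total weight $k$. As $g\ge3\lambda n+1$, every watch on a set of size at most $\lambda n$, including the empty set, extends to a plan. The label of a guard says which copy it chooses, if any, and whether it is on duty.

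Take the label graph on the guards with $b=16a$. By (ii), the three copies at a guard have at most $16a$ slots in all. We can therefore assign to their unmarked slots $Q$ distinct slots $Q^*$ of the label graph at that guard. Replace each vertex $v\in Q$ by the group of all pairs $(v,y)$, where $y\in Q^*$ and the label of $y$ chooses the copy containing $v$. These {\em new} vertices inherit the adjacencies of $v$, and in addition $(v,y)$ and $(v',y')$ are joined whenever $y$ and $y'$ are adjacent. The slots are still cliques. Mark all slots at the guards. Finally, give every group a color in $[q^5]$, to be specified later. Join each new vertex whose label says that its guard is on duty to all groups of that guard's color at the positions on its list. This defines $H_k$.

Property (iii) is clear. The guards hold at most $16ag\le32k/q^5$ slots, and the copies at the other positions have total weight at most $k$, so (ii) follows from (\ref{gap}). We also have the following lifting property. Given a plan, suppose that each chosen copy has a maximum stable set avoiding the colors forbidden at its position. Using the stable set of Lemma \ref{labels}(a) for the second coordinates, these sets lift to a stable set of size $k$ in $H_k$. Taking $S=\emptyset$ gives $\alpha(H_k)\ge k$.

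To finish (i), let $I$ be stable in $H_k$. Its part in a copy of $H_w$ projects to a stable set of $H_w$, and no slot scores less after this projection. So every copy scores at most its weight. The new vertices of $I$ project injectively to a stable set of the label graph. Take the plan given by Lemma \ref{labels}(c). A strong guard lies outside $S$, and $I$ meets its chosen copy, so its other copies score $0$. At a weak guard, $I$ has fewer than $16a/100$ new vertices and at most $3a/100$ vertices in previously marked slots, so the guard scores at most $(16+3+16)a/100\le a$.

Thus every position outside $S$ scores at most the weight of its chosen copy, a weak guard outside $S$ falls short of this weight by at least $a$, and every position in $S$ scores at most $a$. If $x\in S$ has positive score, pick a vertex at $x$ with no neighbor in $I$, and let $c$ be the color of its group. The guard assigned to $(x,c)$ must be weak, since otherwise $I$ would contain a neighbor of this vertex. These guards are distinct and lie outside $S$, so their shortfalls pay for the score of $S$. The total score is at most $k$, proving (i).

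For (iv), color the groups uniformly and independently at random, and delete groups as in (iv). Call a position bad if one of its copies has no stable set of full weight avoiding both the deleted groups and some prescribed set of at most $q^2$ colors. For a fixed set of colors the groups are lost independently, with probability at most $1/4+1/\log k+q^{-3}\le1/4+1/\log(3a)$. By induction, the positions are independently bad with probability at most $3\cdot2^{q^5}e^{-z(a)}\le e^{-z(a)/2}$. The probability that more than $\lambda n/4$ of them are bad is at most
$$2^ne^{-\lambda nz(a)/8}\le e^{-\lambda nz(a)/16}\le e^{-z(k)}.$$
The last step holds because $na\ge k/3$, $\lambda\ge(\log k)^{-1000}$ and $\sqrt{\log k}-\sqrt{\log a}\ge\frac\gamma4\sqrt{\log k}$. If at most $\lambda n/4$ positions are bad, Lemma \ref{guards} gives a plan in which $S$ contains all of them and fewer than $q^2$ colors are forbidden at each other position. By the lifting property a stable set of size $k$ survives. Averaging over the colorings, we find one for which (iv) holds.
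\end{proof}

\begin{lemma}\label{arbitrary}
For every sufficiently large integer $q$ there are $d',\varepsilon'>0$ such that, for every large multiple $k$ of $q$, there is a $d'$-tight graph $G$ with $\alpha(G-Z)=\alpha(G)=k$ whenever $|Z|\le\varepsilon'k$.
\end{lemma}

\begin{proof}
Assume that $q>4d$, where $d$ is given by Lemma \ref{random}. Apply Lemma \ref{partitions} with $m=\lceil3\sqrt{\log k}\rceil$. We get $t=2^m\ge e^{2\sqrt{\log k}}$ partitions of $[n]$, where $t\le n=k^{o(1)}$. The parts of $P_j$ will be called {\em $j$-lines}. Choose guards for these partitions by Lemma \ref{guards}. Put
$$a=\lfloor k/n\rfloor,\quad b=2da,\quad \eta=\frac1{8qd},\quad w_1=a,\quad w_2=2a,\quad w_3=a+\frac{k-na}q.$$
Then $w_3$ is an integer between $a$ and $2a$. For $\tau\in\{1,2,3\}$, add to $H_{w_\tau}$ vertices adjacent to all other vertices, until we have a graph $G_\tau$ on the vertex set $[b]$. This graph has stability number $w_\tau$, is $2d$-tight, and still satisfies Lemma \ref{random}(b).

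A plan now consists of an index $i\in[t]$, a union $S$ of $i$-lines, a watch on $S$, a {\em type} in $\{1,2,3\}$ for each $i$-line outside $S$, and a {\em declared color} in $[q^5]$ for each position outside $S$. We require that exactly one line has type $3$, and that there are as many lines of type $2$ as there are lines in $S$. If a line of type $\tau$ is given weight $qw_\tau$, the total weight is $k$. Positions in $S$ have a blank label. The label of $x\notin S$ records $c_i(x)$, the type of its line, its declared color, and whether it is a guard on duty. The alphabet depends only on $q$.

Take the label graph with parameters $b$ and $\eta$, and remove its blank vertices. Independently for every $j\in[t]$ and every position, number the $b$ slots at that position in a uniformly random order, and call these the {\em $j$-numbers}. Form $G$ by adding two kinds of edges.
\begin{itemize}
\item A vertex whose label says that its guard is on duty is joined to all vertices that declare the guard's color at positions on its list.
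\item Let $x\ne y$ lie on a $j$-line. A vertex at $x$ recording $c_j(x)$ and type $\tau$ is joined to a vertex at $y$ recording $c_j(y)$ and type $\tau$ if the $j$-numbers of their slots are adjacent in $G_\tau$.
\end{itemize}

We first show that every stable set $I$ scores at most $k$. Take the plan given by Lemma \ref{labels}(c), with index $i$. A weak position scores at most $2\eta b=a/(2q)$. Consider an $i$-line outside $S$, of type $\tau$, with $p$ strong positions. Let $X$ be the set of $i$-numbers whose slots meet $I$ at two or more of these $p$ positions. By Lemma \ref{labels}(b), a vertex at a strong position with no neighbor in $I$ carries the prescribed label. Its $i$-number then has no neighbor in $X$ in the graph $G_\tau$, because each element of $X$ occurs at some other strong position. So $X$ is stable in $G_\tau$, and only numbers in $X\cup\ext(X)$ contribute to the score of the strong positions. A number in $\ext(X)$ contributes at most $1+q\eta\le2$. Hence these positions score at most
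$$p|X|+4d(w_\tau-|X|)\le\max(p,4d)\,w_\tau.$$
This is at most $qw_\tau$, and at most $qw_\tau-a$ if the line has a weak position.

All positions of $S$ are weak. If $x\in S$ has positive score, then some vertex at $x$, declaring a color $c$ say, has no neighbor in $I$, and so the guard assigned to $(x,c)$ is weak. Charge $x$ to the line of this guard, and charge each weak position outside $S$ to its own line. Only lines with a weak position are charged, each with at most $2q$ positions of total score at most $a$. So $I$ scores at most $k$.

Now put $\varepsilon'=\lambda/(16q^3)$ and fix a set of at most $\varepsilon'nb$ {\em erased} slots. Call a $j$-line bad if, for some $\tau$, the $j$-numbers of its erased slots meet every maximum stable set of $G_\tau$. At most $\lambda n/(8q)$ positions have more than $b/(2q^2)$ erased slots. Call a line light if it avoids these positions. On a light $j$-line the erased numbers form a union of $q$ independent uniform subsets of $[b]$, of fixed sizes at most $b/(2q^2)$. Compare them with $q$ independent random sets, each containing every element independently with probability $q^{-2}$. The union of the latter sets contains each element with probability at most $1/q\le 1/d$. With probability at least $1/2$ they all have size at least $b/(2q^2)$, and conditionally on this they can be coupled to contain the former sets. Thus, by Lemma \ref{random}(b), a light $j$-line is bad with probability at most $6e^{-z(a)}$. These events are independent over all $j$ and all light $j$-lines.

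If every partition has more than $\lambda n/(4q)$ bad lines, then at least $\lambda nt/(8q)$ of these events occur. The probability that this happens for some erased set is at most
$$2^{nb}\,2^{nt}\big(6e^{-z(a)}\big)^{\lambda nt/(8q)}<1,$$
since $z(a)\to\infty$ and $tz(a)/b\to\infty$. Fix numberings for which it happens for no erased set.

Given $Z$ with $|Z|\le\varepsilon'k\le\varepsilon'nb$, erase the slots that meet $Z$, and choose $i$ such that at most $\lambda n/(4q)$ of the $i$-lines are bad. Lemma \ref{guards} gives a set $S$ containing these lines, and a watch on $S$. As $|S|\le\lambda n$, we can complete them to a plan, and we do so without declaring a forbidden color at any position. For each $i$-line outside $S$, of type $\tau$, take a maximum stable set of $G_\tau$ avoiding the erased numbers, and select the slots with these $i$-numbers at all $q$ positions of the line. In the $k$ selected slots take the vertices given by Lemma \ref{labels}(a). They avoid $Z$. By construction they span no added edge of the first kind, and none of the second kind with $j=i$. An edge with $j\ne i$ would need two positions of a $j$-line at which $c_i$ and $c_j$ agree, which Lemma \ref{partitions} excludes. Hence $\alpha(G-Z)\ge k$. The bound on the score now shows that $\alpha(G)=k$ and, since the slots have bounded size, that $G$ is $d'$-tight for some $d'$ depending only on $q$.
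\end{proof}

\begin{proof}[Proof of Lemma \ref{robust}.]
Let $G$ be given by Lemma \ref{arbitrary}, and fix a power $M\ge d'$ of $q$. On $V(G)\times[M]$, join $(v,i)$ to $(v',i')$ if $vv'$ is an edge of $G$ and $i\ne i'$. This graph is $M$-colorable. Given a stable set in it, let $X$ be the set of first coordinates that occur at least twice. Then $X$ is stable in $G$, and all other first coordinates that occur lie in $\ext(X)$. So the stable set has size at most $M|X|+d'(\alpha(G)-|X|)\le M\alpha(G)$. Conversely, any set of at most $\varepsilon'\alpha(G)$ vertices is avoided by $X\times[M]$ for some maximum stable set $X$ of $G$.

This proves the lemma for all large multiples of $qM$. Do this once with $q$ a power of $2$ and once with $q$ a power of $3$. The two values of $qM$ are coprime, so every large $k$ is the sum of a multiple of the first and a multiple of the second, both at least $k/3$. Take the disjoint union of the two corresponding graphs. For the finitely many remaining $k$, take $k$ isolated vertices, and decrease $\varepsilon$ so that $\varepsilon k<1$ for these $k$.
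\end{proof}

\section{The digraph}

We now place the graph of Lemma \ref{robust} on a sequence of copies of the network of Lemma \ref{network}.

\begin{proof}[Proof of Theorem \ref{main}.]
Put $h=k-r$. For the lower bound, take a digraph of order $n$ with the required property. Partition it into $k$ directed paths by the Gallai--Milgram theorem, and delete the $r$ longest. The other $h$ paths have at most $hn/k$ vertices. A path on $m$ vertices contains at most $(m+1)/2$ vertices of a stable set, so $2k\le hn/k+h$. This gives $n\ge k(k+r)/(k-r)$.

For the upper bound, let $F$ be given by Lemma \ref{robust}, with color classes $U_1,\ldots,U_L$. Each class has at most $k$ vertices. Let $N$, $s$ and $\mathcal F$ be given by Lemma \ref{network}. Fix a constant integer $p\ge1$ with $C_0(1-\varepsilon/L)^p\le1/2$, and put $R=2pL$ and $T=\lceil5Rk/s\rceil$. For every $l\in[L]$ and $J\subseteq[R]$ take $T$ disjoint copies of $N$, called {\em segments of kind} $(l,J)$. In such a segment an {\em index} $j\in[R]$ uses the red wiring if $j\in J$ and the blue wiring otherwise. Independently for each segment and each $j$, choose a uniformly random injection from $U_l$ to the $k$ wires used by $j$. We say that the image of $v$ {\em carries $v$ for $j$}.

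The vertices of $D$ are the triples $(e,j,v)$ such that the arc $e$ lies on a wire carrying $v$ for $j$. Since $e$ and $j$ determine $v$, their number is at most
$$L2^RT\cdot\frac{7ks}h\cdot R\le42LR^22^R\,\frac{k^2}{h}.$$
Distinct vertices $(e,j,v)$ and $(e',j',v')$ are adjacent in the following two cases:
\begin{itemize}
\item $j=j'$, and $v,v'$ are equal or adjacent in $F$;
\item $j\ne j'$, and $e,e'$ are comparable or lie in different segments.
\end{itemize}
Order the segments arbitrarily, and order the arcs of each segment so that directed paths are increasing. Order the vertices of $D$ by segment, then by arc, then by index, and orient all edges forwards. Thus $D$ is acyclic.

We check that $\alpha(D)\le k$. Let $I$ be stable in $D$. If all its vertices have the same index, their third coordinates are distinct and form a stable set of $F$, so $|I|\le k$. Otherwise two of them have different indices and hence lie in one segment. Every other vertex of $I$ differs in index from one of these two, so it lies in that segment as well. Now $|I|\le k$ by Lemma \ref{wiring}, applied with $E_j$ the set of arcs of the vertices of $I$ with index $j$.

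Next we fix the injections. A {\em pattern} consists of some $l\in[L]$, disjoint $p$-sets $J,J'\subseteq[R]$, and sets $Y_j\subseteq U_l$ of size at least $\varepsilon k/L$ for $j\in J\cup J'$. There are at most $L4^R2^{Rk}\le2^{4Rk}$ patterns. Say that a segment of kind $(l,J)$ {\em misses} the pattern if its copy of $\mathcal F$ has a red member whose wires carry no vertex of $Y_j$ for $j$ whenever $j\in J$, or a blue member with the same property for $J'$. For a fixed member and index, the probability of carrying no vertex of $Y_j$ is at most $(1-\varepsilon/L)^s$. So a segment misses the pattern with probability at most $C_0^s(1-\varepsilon/L)^{ps}\le2^{-s}$, and all $T$ segments of kind $(l,J)$ miss it with probability at most $2^{-sT}\le2^{-5Rk}$. We may therefore fix the injections so that no pattern is missed by all segments of its kind.

Now delete the vertices of $r$ directed paths of $D$. Adjacent vertices in one segment have comparable arcs. Indeed, for different indices this is the definition, and for equal indices the arcs lie on one wire because $U_l$ is stable. Consequently, the arcs used by a directed path of $D$ in a given segment all lie on one directed path of that segment. By Lemma \ref{network}(b), every segment has a member of $\mathcal F$ in which each wire contains an arc $e$ such that no vertex with first coordinate $e$ is deleted.

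For $j\in[R]$, let $Z_j$ be the set of $v\in V(F)$ for which no vertex $(e,j,v)$ remains. Suppose that $|Z_j|\ge\varepsilon k$ for all $j$. Then each $Z_j$ has at least $\varepsilon k/L$ vertices in some color class, and one class $U_l$ serves for $2p$ indices. Split these indices into $p$-sets $J$ and $J'$, and put $Y_j=Z_j\cap U_l$. By the previous paragraph, every segment of kind $(l,J)$ misses this pattern, a contradiction.

Hence $|Z_j|<\varepsilon k$ for some $j$, and $F-Z_j$ has a stable set of size $k$. For each of its vertices $v$ choose a remaining vertex $(e,j,v)$. These $k$ vertices are stable in $D$. So both $D$ and what remains of it have stability number $k$.
\end{proof}

\noindent
{\bf Remark.}\,
The argument of Fox and Sudakov uses only the number of vertices that $k-1$ paths leave behind. It needs a $K_{k+1}$-free graph on $n$ vertices in which every set of at least $n/k$ vertices contains a $K_k$, a type of graph that goes back to Erd\H{o}s and Rogers \cite{ErRo}. In such a graph all degrees are less than $n/k$, so it has a proper coloring with at most $2n/k$ colors. The $k-1$ largest color classes contain no $K_k$ and have at least $k(k-1)/2$ vertices, which forces $n>k^2(k-1)/2$. To reach order $k^2$ one therefore has to use where the remaining vertices lie, as we did in Lemma \ref{network}.

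Our constant $C$ is very large, and we do not know whether $f(k,k-1)/k^2$ tends to a limit. The lower bound $k(2k-1)$ is exact for $k=2$, as is shown by the digraph on $[6]$ with an arc from $i$ to $j$ whenever $j-i\in\{2,3,5\}$.

\end{document}
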